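\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Group determinants of $C_{p^2}\rtimes C_p$ for every odd prime]
{The integer group determinants of $C_{p^2}\rtimes C_p$\\ for every odd prime $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

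\begin{abstract}
Let $G_p$ be the nonabelian group of order $p^3$ and exponent $p^2$. Panraksa
determined its integer group determinants for $p=3$ and $p=5$ and left $p\ge7$ open.
We determine them for every odd prime, regular or not. An integer $m$ prime to $p$
occurs if and only if $m^{p-1}\equiv n^p\pmod{p^3}$ for some divisor $n$ of $m$ that
is the norm of an integer of the $p$th cyclotomic field congruent to $1$ modulo $p$.
The multiples of $p$ that occur are described by explicit equations over $\F_p$ in
the cyclotomic factors of the cofactor. We find exactly which powers of $p$ occur. For
regular $p\ge7$ the first is $p^{2p+5}$, and all its multiples occur. For $p=7$ we
solve the equations completely.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and $F=\sum a_gg\in\Z[G]$, let
$D(F)=\det(a_{gh^{-1}})_{g,h\in G}$. The Taussky-Todd problem asks for the set
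$S(G)=\{D(F):F\in\Z[G]\}$. Throughout, $p$ is an odd prime and
\[
 G_p=\langle x,y\mid x^{p^2}=y^p=1,\ yxy^{-1}=x^{1+p}\rangle .
\]
Its abelianization is $H=\langle X\rangle\times\langle Y\rangle\cong C_p\times C_p$.
If $F$ has image $f=f(X,Y)$ in the group ring of $H$, we call $F$ a \emph{lift} of
$f$. Let $\omega$ be a primitive $p$th root of unity, let $\cO=\Z[\omega]$, and let
$\Nm$ and $\Tr$ be the norm and trace from $\Q(\omega)$ to $\Q$.

\subsection*{Previous results}

Mossinghoff and Pinner~\cite{MP} studied the Heisenberg group, the other nonabelian
group of order $p^3$. The best results on $G_p$ are due to Panraksa~\cite{P1}. He
proved for every odd $p$ \cite[Theorem~A]{P1} that
\begin{equation}\label{eq:known}
 D(F)\equiv A(f)^p\pmod{p^3}\quad\text{if }p\nmid D(F),\qquad\text{where }
 A(f)=\prod_{i=0}^{p-1}f(\omega^i,1),
\end{equation}
that every $m$ with $m^{p-1}\equiv1\pmod{p^3}$ lies in $S(G_p)$, and that the least
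positive $p$-adic valuation in $S(G_p)$ is $2p+3$. He also determined $S(G_3)$ and
$S(G_5)$ \cite[Theorems~B and~C]{P1}. For $p\ge7$ he left open the determination of
the values prime to $p$, the determination of the values divisible by $p$, and in
particular whether $p^{2p+3}$ occurs \cite[\S8]{P1}.

For the quotient $H$, Panraksa determined $S(C_7\times C_7)$ in~\cite{P3}.
In~\cite{P2} he described $S(C_p\times C_p)$ for regular $p$ and found, for all
$p\ge7$, the least $e(p)$ with $p^{e(p)}\Z\subseteq S(C_p\times C_p)$.

\subsection*{New results}

Theorems~\ref{thm:coprime} and~\ref{thm:div} below determine $S(G_p)$ for every odd
prime. No hypothesis on class numbers is needed.

\begin{theorem}\label{thm:coprime}
An integer $m$ prime to $p$ lies in $S(G_p)$ if and only if there is a
$\beta\in1+p\cO$ whose norm $n=\Nm(\beta)$ satisfies
\[
 n\mid m\qquad\text{and}\qquad m^{p-1}\equiv n^p\pmod{p^3}.
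\]
\end{theorem}

For the multiples of $p$ we use Kummer's logarithmic derivatives. Identify
$\cO/p\cO$ with $\F_p[T]/(T^{p-1})$ by sending $\omega$ to the truncated series
$\exp T$, and write $[T^k]$ for the coefficient of $T^k$. For $P\in\F_p[T]$ with
$P(0)\ne0$ put
\[
 \ell_k(P)=[T^k]\log\bigl(P/P(0)\bigr)\in\F_p\qquad(1\le k\le p-2).
\]
This defines $\ell_k(\alpha)$ for $\alpha\in\cO$ prime to $p$. Let
\[
 I=\{k:1\le k\le p-2,\ \ell_k(\varepsilon)=0\text{ for all }\varepsilon\in\cO^\times\}.
\]
For regular $p$ we have $I=\{3,5,\dots,p-2\}$. In general $I$ may also contain even
$k$ for which $p$ divides the Bernoulli number $B_k$; see Lemma~\ref{lem:units}. Put
$\kappa_k=1$ if $k=p-2$ and $\kappa_k=0$ otherwise, and read $0^0$ as $1$.

\begin{definition}\label{def:family}
A \emph{family} consists of elements $\eta$, $\eta_\infty$ and $\eta_b$ ($b\in\F_p$)
of $\cO$, all prime to $p$. Its \emph{norm} is
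$\Nm(\eta)^p\Nm(\eta_\infty)\prod_{b\in\F_p}\Nm(\eta_b)$.

Let $t\ge2$ be an integer and $r\in\F_p$. The family has \emph{type $(t,r)$} if there
is a polynomial $\psi=\psi_1T+\dots+\psi_{p-2}T^{p-2}\in\F_p[T]$, whose lowest term has
degree $t-1$ if $t<p$ and which is zero if $t\ge p$, such that for every $k\in I$
\begin{align}
 \sum_{b\in\F_p}b^{p-1-k-j}\ell_k(\eta_b)&=\frac1j[T^k]\psi^j-\kappa_kr
   &&(1\le j\le p-1-k),\tag{C1}\\
 \ell_k(\eta_\infty)+\sum_{b\in\F_p}b^{p-1-k}\ell_k(\eta_b)&=\ell_k(\psi/T^{t-1})
   &&(\text{if }k\le p-1-t),\tag{C2}\\
 \ell_k(\eta)-\ell_k(\eta_0)&=\kappa_k\psi_{p-2}.\tag{C3}
\end{align}
\end{definition}

\begin{theorem}\label{thm:div}
Let $v\ge1$ and $p\nmid m$. Then $p^vm\in S(G_p)$ if and only if $m$ is divisible by
the norm of a family of some type $(t,r)$ with
\[
 r\ne0\ \text{ and }\ v=2p+1+t,\qquad\text{or}\qquad r=0\ \text{ and }\ v\ge2p+2+t .
\]
\end{theorem}

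The conditions depend only on the principal ideals generated by the members of the
family, and only finitely many ideals have norm dividing $m$. So
Theorem~\ref{thm:div} is a finite test on the factorization of $m$. The next theorem
shows that for regular $p\ge7$ the test is needed only at $v=2p+3$ and $v=2p+4$.

\begin{theorem}\label{thm:powers}
Let $p\ge5$, and let $t_p\le p$ be the least integer $t\ge2$ such that
$j(t-1)\notin I$ for all integers $1\le j\le(p-1)/t$. For $v\ge1$,
\[
 p^v\in S(G_p)\iff p^v\Z\subseteq S(G_p)\iff v\ge2p+2+t_p .
\]
For $p\ge7$ we have $t_p\ge3$, with equality if $p\nmid B_k$ for all even
$k\le2(p-1)/3$, and in particular if $p$ is regular.
\end{theorem}

Thus $p^{2p+3}\notin S(G_p)$ for $p\ge5$. For $p\ge7$ the threshold equals $p+e(p)$.
The exclusion of the smaller powers can also be deduced from \cite[Theorem~A]{P2} and
the Frobenius factorization. The new part is that all multiples of $p^{2p+2+t_p}$
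occur.

For $p=7$, the first open case, the equations reduce to conditions on one element.

\begin{theorem}\label{thm:seven}
Let $p=7$. With $\beta$ running over the elements of $\cO$ prime to $7$, put
\begin{align*}
 \mathcal A&=\{\Nm(\beta):\ell_3(\beta)=\pm2,\ \ell_5(\beta)\ne0\},\\
 \mathcal B&=\{\Nm(\beta):\ell_3(\beta)=\pm2,\ \ell_5(\beta)=0\}\cup
             \{\Nm(\beta):\ell_3(\beta)=0,\ \ell_5(\beta)\ne0\}.
\end{align*}
Let $v\ge1$ and $7\nmid m$. Then $7^vm\in S(G_7)$ if and only if $v\ge19$, or $v=18$
and $m$ has a divisor in $\mathcal B$, or $v=17$ and $m$ has a divisor in
$\mathcal A$. The least positive multiple of $7$ in $S(G_7)$ is $43\cdot7^{17}$, and
the least positive value of valuation $18$ is $64\cdot7^{18}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $p\ge7$.
\begin{enumerate}
\item[(a)] If $p\nmid m$ and $p^{2p+3}m\in S(G_p)$, then $m$ has at least $p-6$ prime
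factors, counted with multiplicity. This bound is attained.
\item[(b)] The set $S(G_p)$ has natural density $(p-1)/p^2+p^{-2p-3}$.
\item[(c)] Let $p\ge11$ be regular and let $q\ne p$ be prime. Then
$p^{2p+4}q\in S(G_p)$ if and only if $q=\Nm(\beta)$ for some $\beta\in\cO$ with
$\ell_3(\beta)=\ell_5(\beta)=\dots=\ell_{p-4}(\beta)=0$ and $\ell_{p-2}(\beta)\ne0$.
\end{enumerate}
\end{corollary}

The lower bound in (a) uses the root count of~\cite{P2}, and (b) and (c) are analogues
of Theorems~D and~C there. The criterion for $p^{p+4}q\in S(C_p\times C_p)$ in
\cite[Theorem~C]{P2} also allows $\ell_{p-4}(\beta)\ne0$. So the multiples of $p$ in
$S(G_p)$ are not simply $p^p$ times those in $S(C_p\times C_p)$.

\subsection*{Method and credit}

We follow the plan of~\cite{P1}: first prescribe the linear character values, and then
adjust the determinant in the representation of degree $p$ without changing them. The
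use of the $\ell_k$, and of power sums over $\F_p$ to test the compatibility of
character values, comes from \cite{P2,P3}. The main new tool is
Proposition~\ref{prop:local}. It writes $f$ as a $p$-adic unit times $X-g(Y)$, an
element for which the determinant of degree $p$ can be computed exactly. Besides
classical facts, the proofs use only~\eqref{eq:known}, for Theorem~\ref{thm:coprime},
and three numerical examples from~\cite{P3}, for the minima in
Theorem~\ref{thm:seven}.

\section{Cyclotomic preliminaries}

Put $\cO_p=\Z_p[\omega]$ and $\pi=\omega-1$, and let $v_\pi$ be the valuation with
$v_\pi(\pi)=1$. Then $v_\pi(p)=p-1\ge2$ and $\Nm(\pi)=p$. Nonzero elements of $\cO$
have positive norm, and elements prime to $p$ have norm congruent to $1$ modulo $p$.
Since $\pi^p\cO_p\cap\Z_p=p^2\Z_p$,
\begin{equation}\label{eq:trace}
 \alpha\equiv\alpha'\pmod{\pi^p}\quad\Longrightarrow\quad
 \Tr\alpha\equiv\Tr\alpha',\quad\Nm\alpha\equiv\Nm\alpha'\pmod{p^2}.
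\end{equation}

Let $L(Z)=\sum_{j=1}^{p-1}(-1)^{j-1}(Z-1)^j/j\in\Z_p[Z]$ be the truncated logarithm,
and put $w=L(\omega)$. Then $w\equiv\pi\pmod{\pi^2}$, and
\begin{equation}\label{eq:w}
 \omega\equiv\sum_{j=0}^{p-1}\frac{w^j}{j!},\qquad L(\omega^b)\equiv bw,\qquad
 p\equiv-w^{p-1}\pmod{\pi^p}.
\end{equation}
The first two congruences are formal identities modulo $(Z-1)^p$, in which no
denominator is divisible by $p$. The third follows from $((1+\pi)^p-1)/\pi=0$.

So the variable $T$ of the introduction corresponds to $w$ in
$\cO_p/p\cO_p=\cO/p\cO$. The residue modulo $\pi$ and the $\ell_k$ give an isomorphism
\[
 (\cO/p\cO)^\times\cong\F_p^\times\times\F_p^{\,p-2}.
\]
For $1\le s\le p-1$, two units of $\cO_p$ are congruent modulo $\pi^s$ exactly when
they have the same residue and the same $\ell_k$ for $k<s$. The automorphism
$\tau_a\colon\omega\mapsto\omega^a$ satisfies
$\ell_k(\tau_a\alpha)=a^k\ell_k(\alpha)$.

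For an integer $a$ prime to $p$, the unit $\xi_a=(\omega^a-1)/(\omega-1)$ is congruent
to $a$ modulo $\pi$. Hence the unit $\varepsilon_a=\xi_a^p\in\cO^\times$ satisfies
\begin{equation}\label{eq:eps}
 \varepsilon_a\equiv a^p\pmod{\pi^p},\qquad\varepsilon_a\equiv a\pmod p .
\end{equation}
The next lemma is classical; compare \cite[Lemma~3.1]{P2}.

\begin{lemma}\label{lem:units}\leavevmode
\begin{enumerate}
\item[(a)] There is a unit of $\cO$ with any prescribed nonzero residue modulo $\pi$
and any prescribed values of $\ell_k$ for $k\notin I$.
\item[(b)] If $k\in I$, then $\ell_k(\pi/w)=0$.
\item[(c)] The set $I$ contains every odd $k$ with $3\le k\le p-2$, and $1\notin I$. If
$k\in I$ is even, then $p\mid B_k$. The converse holds if $p$ does not divide the class
number $h^+$ of $\Q(\omega+\omega^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:eps}, the image of $\cO^\times$ is $\F_p^\times\times E$ for a
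subspace $E$ of $\F_p^{\,p-2}$. This subspace is stable under $\tau_a$. For a primitive
root $a$, the map $\tau_a$ is diagonal with distinct eigenvalues $a^k$. So $E$ is
spanned by coordinate axes, and these are the axes with $k\notin I$.

(b) By~\eqref{eq:w}, $\xi_a\equiv a\,\tau_a(\pi/w)/(\pi/w)\pmod p$. Hence
$\ell_k(\xi_a)=(a^k-1)\ell_k(\pi/w)$. Take $a$ to be a primitive root.

(c) Every unit is a power of $\omega$ times a real unit \cite[Proposition~1.5]{W}. Real
units have $\ell_k=0$ for odd $k$, while $\ell_1(\omega)=1$ and $\ell_k(\omega)=0$ for
$k\ge2$. This settles odd $k$. For even $k$,
\[
 \ell_k(\pi/w)=[T^k]\log\frac{e^T-1}{T}=\frac{B_k}{k\cdot k!},
\]
so $k\in I$ implies $p\mid B_k$ by (b). If $p\mid B_k$, then $\ell_k$ vanishes on
$\pm\omega$ and on the $\xi_a$. These generate a subgroup of index $h^+$ in
$\cO^\times$ \cite[Lemma~8.1 and Theorem~8.2]{W}, which gives the converse.
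\end{proof}

\section{Two lifting lemmas}

For $f\in\Z_p[H]$ put
\[
 c(f)=f(1,1),\qquad\alpha_\infty(f)=f(1,\omega),\qquad
 \alpha_b(f)=f(\omega,\omega^b)\quad(b\in\F_p).
\]
Unless stated otherwise, the index $b$ runs over $\F_p$.

Define a representation $\rho$ of $G_p$ on the free $\cO$-module with basis
$\mathbf e_0,\dots,\mathbf e_{p-1}$ by
\[
 \rho(x)\mathbf e_i=\mathbf e_{i+1}\quad(i<p-1),\qquad
 \rho(x)\mathbf e_{p-1}=\omega\mathbf e_0,\qquad
 \rho(y)\mathbf e_i=\omega^i\mathbf e_i .
\]
Then $\rho(x^p)$ is the scalar $\omega$, and $\tr\rho(g)=0$ for
$g\notin\langle x^p\rangle$. The $p-1$ Galois conjugates of $\rho$ are the nonlinear
irreducible representations of $G_p$. Put $\Delta(F)=\det\rho(F)$. For a lift $F$ of
$f$, Frobenius's factorization of the group determinant reads
\begin{equation}\label{eq:frob}
 D(F)=c(f)\,\Nm(\alpha_\infty(f))\prod_b\Nm(\alpha_b(f))\cdot\Nm(\Delta(F))^p .
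\end{equation}
We also use the identity $(x^iy^j)^p=x^{pi}$ in $G_p$.

\begin{lemma}\label{lem:fourier}
Let $f_0\in\Z_p[H]$. Suppose that $c\in\Z$ satisfies $c\equiv c(f_0)\pmod{p^2}$, and
that $\alpha_b\in\cO$ satisfies $\alpha_b\equiv\alpha_b(f_0)\pmod{\pi^p}$ for each
$b\in\F_p\cup\{\infty\}$. Then some $f\in\Z[H]$ has $c(f)=c$ and
$\alpha_b(f)=\alpha_b$ for all $b\in\F_p\cup\{\infty\}$.
\end{lemma}

\begin{proof}
By Fourier inversion there is a unique $f\in\Q[H]$ with these values. Its coefficient
of $X^iY^j$ is
\[
 \frac1{p^2}\Bigl(c+\Tr(\omega^{-j}\alpha_\infty)
 +\sum_b\Tr(\omega^{-i-bj}\alpha_b)\Bigr).
\]
The bracket is an integer. By~\eqref{eq:trace} it is congruent modulo $p^2$ to the
corresponding bracket for $f_0$, which lies in $p^2\Z_p$.
\end{proof}

For $p=5$ the next lemma is contained in \cite[\S\S2, 6, 7]{P1}, where part (c) rests
on strong approximation. The expansion into words below is taken from
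\cite[\S7]{P1}. Our proof of (c) is elementary.

\begin{lemma}\label{lem:delta}
Let $F\in\Z_p[G_p]$ be a lift of $f\in\Z_p[H]$.
\begin{enumerate}
\item[(a)] $\Delta(F)\equiv\alpha_0(f)\pmod p$.
\item[(b)] The class of $\Delta(F)$ modulo $\pi^p$ depends only on $f$. We denote it by
$\delta(f)$; it is multiplicative in $f$.
\item[(c)] If $f\in\Z[H]$ and $v_\pi(\alpha_0(f))\le1$, then every $d\in\cO$ in the
class $\delta(f)$ equals $\Delta(F')$ for some lift $F'\in\Z[G_p]$ of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $M=\sum_gz_g\rho(g)$ over the polynomial ring $\cO_p[z_g:g\in G_p]$. All the
power sums $s_n=\tr(M^n)$ are divisible by $p$. Let $e_n$ be the elementary symmetric
functions of the eigenvalues of $M$. Newton's identities
$ne_n=\sum_{i=1}^n(-1)^{i-1}e_{n-i}s_i$ show that $p\mid e_n$ for $1\le n<p$, and then
that $p\det M\equiv s_p\pmod{p^2}$. In the sum
\[
 \frac{s_p}p=\sum_{g_1,\dots,g_p}z_{g_1}\cdots z_{g_p}\,
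 \frac{\tr\rho(g_1\cdots g_p)}p ,
\]
cyclic rotation groups the nonconstant tuples into sets of $p$ equal terms. Hence
\begin{equation}\label{eq:generic}
 \det M=\sum_{g=x^iy^j}\omega^iz_g^p+pQ
\end{equation}
for a polynomial $Q$ over $\cO_p$. Substituting the coefficients of $F$ gives (a).

Two lifts of $f$ differ by $(x^p-1)F_1$ for some $F_1$, so their images under $\rho$
differ by $\pi\rho(F_1)$. Changing each $z_g\in\cO_p$ by a multiple of $\pi$ changes
the right side of~\eqref{eq:generic} by a multiple of $\pi^p$. This proves (b).

For (c), note that the ring $\rho(\Z[G_p])$ contains the scalars $\cO$. It also
contains $\sum_j\omega^{-ij}\rho(y)^j=pE_{ii}$, where $E_{ii}$ is a matrix unit.
Multiplying by powers of $\rho(x)$, we see that it contains $p\Mat_p(\cO)$. Therefore
\begin{equation}\label{eq:conductor}
 \pi^p\Mat_p(\cO)\subseteq\rho\bigl((x^p-1)\Z[G_p]\bigr).
\end{equation}
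Take the lift $F$ in $\Z[G_p]$. By (a), $v_\pi(\Delta(F))\le1$, so $\rho(F)$ has rank
at least $p-1$ modulo $\pi$. Gaussian elimination over the local ring $\cO/\pi^p\cO$
gives
\[
 \rho(F)\equiv E_1\diag(1,\dots,1,\Delta(F))E_2\pmod{\pi^p},
\]
where $E_1$ and $E_2$ are products of elementary transvections. Lifting each
transvection, we may take $E_1,E_2\in\mathrm{SL}_p(\cO)$. The matrix
$E_1\diag(1,\dots,1,d)E_2$ has determinant $d$ and is congruent to $\rho(F)$ modulo
$\pi^p$. By~\eqref{eq:conductor} it equals $\rho(F')$ for a lift $F'\in\Z[G_p]$
of~$f$.
\end{proof}

\section{Values prime to \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
Suppose that $m=D(F)$ is prime to $p$. Let $f$ be the image of $F$, and put $c=c(f)$.
The element $\prod_{i=0}^{p-1}f(\omega^i,Y)$ is Galois invariant, so it lies in
$\Z[\langle Y\rangle]$. It is congruent to $f(1,Y)^p$ modulo $\pi$, hence modulo $p$,
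and $f(1,Y)^p\equiv c\pmod p$. By~\eqref{eq:eps},
\[
 \beta=\varepsilon_c^{-1}\prod_{i=0}^{p-1}f(\omega^i,\omega)\in1+p\cO .
\]
Its norm $n$ is the product of the $f(\omega^i,\omega^j)$ with $j\ne0$. So
\eqref{eq:frob} reads $m=A(f)\,n\,s^p$, where $s=\Nm(\Delta(F))\equiv1\pmod p$. Hence
$n\mid m$. Since $s^{p^2}\equiv1\pmod{p^3}$, congruence~\eqref{eq:known} gives
\[
 m^p\equiv A(f)^pn^p\equiv mn^p\pmod{p^3},
\]
as required.

Conversely, let $\beta$ and $n$ be as in the theorem, and put $c=m/n$. The hypothesis
says that
\begin{equation}\label{eq:cp}
 c^p\equiv m\pmod{p^3}.
\end{equation}
Choose $z\in\Z$ with $\beta\equiv1+pz\pmod{\pi^p}$. By~\eqref{eq:trace},
$n\equiv1-pz\pmod{p^2}$, and so $c=m/n\equiv c^p(1+pz)\pmod{p^2}$. The element
\[
 f_0=c^p\bigl(1+z(1+X+\dots+X^{p-1})\bigr)
\]
has $c(f_0)=\alpha_\infty(f_0)=c^p(1+pz)$ and $\alpha_b(f_0)=c^p$ for $b\in\F_p$.
By~\eqref{eq:eps} and Lemma~\ref{lem:fourier} there is an $f\in\Z[H]$ with
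\[
 c(f)=c,\qquad\alpha_\infty(f)=\varepsilon_c\beta,\qquad
 \alpha_b(f)=\varepsilon_c\quad(b\in\F_p).
\]
In particular $A(f)=c\Nm(\alpha_0(f))=c$.

Let $F\in\Z[G_p]$ be a lift of $f$. By Lemma~\ref{lem:delta}(a),
$\Delta(F)\equiv\varepsilon_c(1+pz')\pmod{\pi^p}$ for some $z'\in\Z$. Hence
\[
 D(F)=m\Nm(\Delta(F))^p\equiv m(1-p^2z')\pmod{p^3}.
\]
On the other hand, $D(F)\equiv c^p\equiv m\pmod{p^3}$ by \eqref{eq:known}
and~\eqref{eq:cp}. So $p\mid z'$, and $\varepsilon_c$ lies in the class $\delta(f)$.
Lemma~\ref{lem:delta}(c) gives a lift $F'$ with $\Delta(F')=\varepsilon_c$, and then
$D(F')=m$.
\end{proof}

\section{A local normal form}

Call $f\in\Z_p[H]$ \emph{normal} if $v_\pi(\alpha_0(f))=1$ and
$v_\pi(\alpha_\infty(f))\ge2$. Let $f_X$ and $f_Y$ be the partial derivatives of $f$ at
$(1,1)$, which are well defined modulo $p$. We have
\begin{equation}\label{eq:linear}
 f(\omega^i,\omega^j)\equiv c(f)+\pi(if_X+jf_Y)\pmod{\pi^2}.
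\end{equation}
So $f$ is normal exactly when $p\mid c(f)$, $p\nmid f_X$ and $p\mid f_Y$.

A \emph{parameter triple} $(r,\psi,u)$ consists of an element $r\in\F_p$, a polynomial
$\psi=\sum_{i=1}^{p-2}\psi_iT^i$ over $\F_p$, and a polynomial $u\in\F_p[T_1,T_2]$ with
$u(0,0)\ne0$. For such a triple we put
\[
 \lambda=u(0,0),\qquad\varphi=\psi-rT^{p-2}.
\]
In the congruences below, elements of $\F_p$ are lifted to $\Z_p$. The choice of lifts
does not matter.

\begin{proposition}\label{prop:local}
For every normal $f\in\Z_p[H]$ there is a parameter triple such that
\begin{align}
 c(f)&\equiv p\lambda r&&\pmod{p^2},\tag{L1}\\
 \alpha_b(f)&\equiv\pi\,u(w,bw)\bigl(1-b\varphi(bw)\bigr)
   &&\pmod{\pi^p}\quad(b\in\F_p),\tag{L2}\\
 \alpha_\infty(f)&\equiv-u(0,w)\,w\,\psi(w)&&\pmod{\pi^p},\tag{L3}\\
 \delta(f)&\equiv\alpha_0(f)\bigl(1+\psi_{p-2}w^{p-2}\bigr)&&\pmod{\pi^p}.\tag{L4}
\end{align}
Conversely, every parameter triple arises in this way from a normal $f\in\Z_p[H]$.
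\end{proposition}

\begin{proof}
The rings $R=\Z_p[\langle Y\rangle]$ and $\Z_p[H]$ are complete and local with residue
field $\F_p$. Since $L(Y)$ is $Y-1$ times a unit, the powers $L(Y)^j$ with $0\le j<p$
form a basis of $R/pR$, and hence a $\Z_p$-basis of $R$. Likewise every element of
$\Z_p[H]$ is a polynomial in $L(X)$ and $L(Y)$.

\emph{Step 1: factorization.} Let $f$ be normal, and represent it by a polynomial in
$X$ over $R$. The reduction of this polynomial to $\F_p[X]$ has a simple root at $1$.
By Hensel's lemma,
\begin{equation}\label{eq:weier}
 f=V\cdot(X-g),
\end{equation}
where $g\in R$ has residue $1$ and $V$ is a unit of $\Z_p[H]$. As $L'(1)=1$, the element
$L(X)-L(g)$ is also $X-g$ times a unit. Putting $h=L(g)$, we get
\begin{equation}\label{eq:normalform}
 f=U\cdot(L(X)-h),\qquad U\in\Z_p[H]^\times,\qquad
 h=\sum_{j=0}^{p-1}h_jL(Y)^j\quad(h_j\in\Z_p).
\end{equation}
Here $h_0,h_1\in p\Z_p$, because $v_\pi(\alpha_\infty(f))\ge2$.

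Conversely, any unit $U$ and any $h$ with $h_0,h_1\in p\Z_p$ define a normal $f$
by~\eqref{eq:normalform}. Hensel's lemma gives $g\in R$ with residue $1$ and $L(g)=h$,
so \eqref{eq:weier} holds again.

\emph{Step 2: the linear characters.} Given $(U,h)$, define $r=-h_0/p$ and
$\varphi=\sum_{j\ge2}h_jT^{j-1}$ modulo $p$, and put $\psi=\varphi+rT^{p-2}$. Choose
$u$ with
\[
 U\cdot\frac{L(X)}{X-1}\cdot\bigl(1-rL(X)^{p-2}\bigr)\equiv u(L(X),L(Y))\pmod p .
\]
The second factor on the left is a polynomial in $X$. The second and third factors are
units of $\Z_p[H]$, and both equal $1$ at $X=1$. So every parameter triple is obtained
from some pair $(U,h)$, and it remains to verify (L1)--(L4).

By~\eqref{eq:w}, the value of $h$ at $Y=\omega^b$ satisfies
\[
 h(\omega^b)\equiv rw^{p-1}+bw\,\varphi(bw)\pmod{\pi^p}.
\]
In particular $h(\omega)\equiv w\psi(w)$, which gives (L3). Also $c(f)=-U(1,1)h_0$,
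which gives (L1). Since $\varphi(0)=0$,
\[
 w-h(\omega^b)\equiv w\,(1-rw^{p-2})\bigl(1-b\varphi(bw)\bigr)\pmod{\pi^p}.
\]
Multiplying by $U(\omega,\omega^b)$ gives (L2).

\emph{Step 3: the factor of degree $p$.} The element $x-g(y)$ lifts $X-g$. Only the
identity and one $p$-cycle contribute to the determinant of $\rho(x-g(y))$, so
\[
 \Delta(x-g(y))=\omega-\prod_{j=0}^{p-1}g(\omega^j)=\omega-g(1)\Nm(g(\omega)).
\]
Here $g(1)\equiv1\pmod p$. Also $g(\omega)\equiv1\pmod{\pi^2}$, because
$h(\omega)=L(g(\omega))$ is $g(\omega)-1$ times a unit. For $j\ge p$, the $j$th term of
the $p$-adic series $\log g(\omega)$ has valuation at least $2j-(p-1)v_p(j)>p$. Hence
\[
 \log g(\omega)\equiv h(\omega)\equiv w\psi(w)\pmod{\pi^p}.
\]
Summing over the conjugates and using~\eqref{eq:w}, we get
\[
 \log\Nm(g(\omega))\equiv\sum_{a=1}^{p-1}aw\,\psi(aw)\equiv-\psi_{p-2}w^{p-1}
 \pmod{\pi^p}.
\]
As $\Nm(g(\omega))\in1+p\Z_p$, the left side is congruent to $\Nm(g(\omega))-1$ modulo
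$p^2$. Since $\omega-g(1)\equiv w\pmod{\pi^2}$, it follows that
\[
 \delta(X-g)\equiv\omega-g(1)+\psi_{p-2}w^{p-1}
 \equiv\alpha_0(X-g)\bigl(1+\psi_{p-2}w^{p-2}\bigr)\pmod{\pi^p}.
\]
This class is divisible by $\pi$, and $\delta(V)\equiv\alpha_0(V)\pmod p$ by
Lemma~\ref{lem:delta}(a). Multiplying the two gives (L4).
\end{proof}

We now translate (L2) into logarithmic coordinates. For $1\le k\le p-2$, let $u_k$ be
the homogeneous part of degree $k$ of $L(u/\lambda)$. Using the truncated exponential,
we can prescribe $\lambda$ and the binary forms $u_1,\dots,u_{p-2}$ arbitrarily.
Congruence (L2) says that each $\alpha_b(f)/\pi$ has residue $\lambda$ and that, for
every $k$, the function $d(b)=\ell_k(\alpha_b(f)/\pi)$ is given by
\begin{equation}\label{eq:d}
 d(b)=u_k(1,b)-\sum_{j=1}^k\frac{b^{k+j}}j\,[T^k]\varphi^j\qquad(b\in\F_p).
\end{equation}
For any function $d\colon\F_p\to\F_p$ and $0\le j\le p-1-k$, put
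\[
 \mu_{k,j}(d)=\sum_bb^{p-1-k-j}d(b).
\]

\begin{lemma}\label{lem:moments}
Fix $r$, $\psi$ and $1\le k\le p-2$. A function $d\colon\F_p\to\F_p$ has the
form~\eqref{eq:d} for some binary form $u_k$ of degree $k$ if and only if
\begin{equation}\label{eq:moments}
 \mu_{k,j}(d)=\frac1j[T^k]\psi^j-\kappa_kr\qquad(1\le j\le p-1-k).
\end{equation}
In that case $u_k(0,1)=-\mu_{k,0}(d)$.
\end{lemma}

\begin{proof}
The right side of~\eqref{eq:moments} equals $\frac1j[T^k]\varphi^j$. Indeed $\varphi$
and $\psi$ agree below degree $p-2$, and for $k=p-2$ only $j=1$ occurs. This quantity
vanishes for $j>k$.

For $0\le n\le2k$ the exponent $p-1-k-j+n$ lies in $[0,2p-3]$. So $\mu_{k,j}$ takes the
value $-1$ on the function $b\mapsto b^n$ if $n=k+j$, and the value $0$ otherwise. This
proves that \eqref{eq:d} implies \eqref{eq:moments} and the formula for $u_k(0,1)$.

The functionals $\mu_{k,1},\dots,\mu_{k,p-1-k}$ are linearly independent, by the
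Vandermonde determinant. Their common kernel has dimension $k+1$, so it consists
exactly of the polynomial functions of degree at most $k$. If \eqref{eq:moments} holds,
then $d(b)+\sum_{j=1}^kb^{k+j}[T^k]\varphi^j/j$ lies in this kernel, which
gives~\eqref{eq:d}.
\end{proof}

Taking $k=p-2$, we see that in Proposition~\ref{prop:local}
\begin{equation}\label{eq:top}
 \lambda=\frac{\alpha_0(f)}\pi\bmod\pi,\qquad r=\frac{c(f)/p}{\lambda},\qquad
 \psi_{p-2}=r+\sum_b\ell_{p-2}\bigl(\alpha_b(f)/\pi\bigr).
\end{equation}
Together with (L4), this shows that for normal $f$ the class $\delta(f)$ is determined
by $c(f)$ modulo $p^2$ and the $\alpha_b(f)$ modulo $\pi^p$.

\section{Values divisible by \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
We first restate (L3). Let $t\ge2$, and let $\eta_\infty\in\cO$ be prime to $p$.
Consider the congruence
\begin{equation}\label{eq:inf}
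 \pi^t\eta_\infty\equiv-u(0,w)\,w\,\psi(w)\pmod{\pi^p}.
\end{equation}
If $t\ge p$, it says that $\psi=0$. If $t<p$, it says that the lowest term of $\psi$ has
degree $t-1$, that $\eta_\infty$ has residue $-\lambda\psi_{t-1}$, and that
\begin{equation}\label{eq:inflog}
 \ell_k(\eta_\infty)=u_k(0,1)+\ell_k(\psi/T^{t-1})-t\,\ell_k(\pi/w)
 \qquad(1\le k\le p-1-t).
\end{equation}
Suppose that $k\in I$ and that $d(b)=\ell_k(\eta_b)$ satisfies~\eqref{eq:d}. Then
\eqref{eq:inflog} for this $k$ is exactly (C2), by Lemmas~\ref{lem:units}(b)
and~\ref{lem:moments}.

\emph{Necessity.} The family whose members all equal $1$ has type $(p,0)$, so there is
nothing to prove if $v\ge3p+2$. Suppose that $D(F)=p^vm$ with $1\le v\le3p+1$, and let
$f$ be the image of $F$.

All linear character values, and also $\Delta(F)$, are congruent to $c(f)$ modulo
$\pi$. So all of them are divisible by $\pi$. If $p\mid f_X$, then $\pi^2$ divides both
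$\alpha_0(f)$ and $\Delta(F)$, by~\eqref{eq:linear} and Lemma~\ref{lem:delta}(a). Then
\eqref{eq:frob} gives $v\ge1+(p+2)+2p$, a contradiction. Hence $p\nmid f_X$.

For each integer $s$, the assignment $x\mapsto xy^s$, $y\mapsto y$ defines an
automorphism of $G_p$, because $(xy^s)^p=x^p$. It preserves $D(F)$ and $f_X$, and it
replaces $f_Y$ by $f_Y+sf_X$. We may therefore assume that $f$ is normal. Let
$(r,\psi,u)$ be given by Proposition~\ref{prop:local}, and write
\[
 \alpha_b(f)=\pi\eta_b,\qquad\alpha_\infty(f)=\pi^t\eta_\infty,\qquad
 \Delta(F)=\pi\eta ,
\]
with $t\ge2$ and with $\eta_b,\eta_\infty,\eta\in\cO$ prime to $p$.

Now (L2) and Lemma~\ref{lem:moments} give (C1). Congruence (L3) gives the condition on
the lowest term of $\psi$, and also (C2). Dividing (L4) by $\pi$ gives
\begin{equation}\label{eq:eta}
 \eta\equiv\eta_0\bigl(1+\psi_{p-2}w^{p-2}\bigr)\pmod p,
\end{equation}
and hence (C3). So the family has type $(t,r)$. If $n$ is its norm, then
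\eqref{eq:frob} reads $p^vm=c(f)\,p^{2p+t}n$. Hence $n\mid m$ and
$v=2p+t+v_p(c(f))$. By (L1), $v_p(c(f))=1$ if $r\ne0$, and $v_p(c(f))\ge2$ if $r=0$.

\emph{Sufficiency.} Take a family as in the theorem, with polynomial $\psi$ and norm
$n\mid m$. Put $c=p^{v-2p-t}m/n$. By the hypothesis on $v$, there is a
$\lambda\in\F_p^\times$ with $c\equiv p\lambda r\pmod{p^2}$.

For $k\in I$, condition (C1) and Lemma~\ref{lem:moments} give a form $u_k$ such that
\eqref{eq:d} holds for $d(b)=\ell_k(\eta_b)$. For $k\notin I$ put $u_k=0$. Choose $u$
with these forms and with $u(0,0)=\lambda$.

Multiplying members of the family by units changes neither its norm nor the coordinates
$\ell_k$ with $k\in I$. By Lemma~\ref{lem:units}(a), it lets us prescribe the residues
and all the other coordinates. So we may first arrange that
\[
 \eta_b\equiv u(w,bw)\bigl(1-b\varphi(bw)\bigr)\pmod p\qquad(b\in\F_p).
\]
By (C2) we may then adjust $\eta_\infty$ so that \eqref{eq:inf} holds, and by (C3) we
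may adjust $\eta$ so that \eqref{eq:eta} holds.

Let $f_0\in\Z_p[H]$ be a normal element with the parameter triple $(r,\psi,u)$. By
(L1)--(L3) and Lemma~\ref{lem:fourier}, there is an $f\in\Z[H]$ with
\[
 c(f)=c,\qquad\alpha_\infty(f)=\pi^t\eta_\infty,\qquad
 \alpha_b(f)=\pi\eta_b\quad(b\in\F_p).
\]
This $f$ is normal, and $\delta(f)=\delta(f_0)$ by the remark after~\eqref{eq:top}. By
(L4) and~\eqref{eq:eta}, this class contains $\pi\eta$. Lemma~\ref{lem:delta}(c) gives a
lift $F\in\Z[G_p]$ with $\Delta(F)=\pi\eta$. Then $D(F)=c\,p^{2p+t}n=p^vm$.
\end{proof}

For $p=3$ the set $I$ is empty, and the theorem gives $3^9\Z$. For $p=5$ the conditions
for $t=2$ reduce to $r=\ell_3(\eta)-\ell_3(\eta_0)-\sum_b\ell_3(\eta_b)$. So all of
$5^{14}\Z$ occurs, and for $5\nmid m$ the value $5^{13}m$ occurs exactly when $m$ is
divisible by the norm of an element with $\ell_3\ne0$. This agrees with
\cite[Theorems~B(b) and~C(b)]{P1}.

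\section{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Since $p\ge5$, we have $p-2\in I$. Suppose that $p^v\in S(G_p)$. The family in
Theorem~\ref{thm:div} then consists of units, so the left sides of (C1)--(C3) vanish.
For $k=p-2$, condition (C3) gives $\psi_{p-2}=0$, and then (C1) gives $r=0$. Thus
$v\ge2p+2+t$.

If $k=j(t-1)\in I$ with $jt\le p-1$, then $t<p$ and $j\le p-1-k$. So (C1) gives
$\psi_{t-1}^j=0$, a contradiction. Hence $t\ge t_p$ and $v\ge2p+2+t_p$.

Conversely, we claim that the family whose members all equal $1$ has type $(t_p,0)$. If
$t_p=p$, take $\psi=0$. Otherwise $t_p\le p-2$, because $p-2\in I$ rules out
$t_p=p-1$. In that case take $\psi=T^{t_p-1}$. Then (C1) holds by the definition of
$t_p$, and both sides of (C2) and (C3) vanish. By Theorem~\ref{thm:div}, every nonzero
multiple of $p^{2p+2+t_p}$ occurs, and $D(0)=0$.

For $p\ge7$, the value $t=2$ is ruled out by $j=3$. The value $t=3$ is allowed exactly
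when $I$ contains no even $k\le2(p-1)/3$. Now apply Lemma~\ref{lem:units}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Here $I=\{3,5\}$ and $t_7=3$. By Theorems~\ref{thm:div} and~\ref{thm:powers}, only
$v=17$ and $v=18$ need attention. For $v=17$ the type must be $(2,r)$ with $r\ne0$. For
$v=18$ it must be $(2,0)$, or $(3,r)$ with $r\ne0$.

Suppose that such a family has norm dividing $m$. Replace each $\eta_b$, $b\in\F_7$, by
$\bar\eta\eta_b$, where the bar is complex conjugation, and then replace $\eta$ by $1$.
This preserves the norm. It also preserves (C1)--(C3), because
$\ell_k(\bar\eta)=-\ell_k(\eta)$ for odd $k$ and the $\mu_{k,j}$ vanish on constants.
So assume that $\eta=1$, and put $\beta=\prod_{b\in\F_7}\eta_b$. Condition (C3), and
(C1) with $(k,j)=(3,3)$ and $(5,1)$, give
\[
 \ell_3(\eta_0)=0,\qquad\ell_3(\beta)=\psi_1^3/3,\qquad
 r=-\ell_5(\eta_0)-\ell_5(\beta).
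\]
The nonzero cubes in $\F_7$ are $\pm1$. So $\ell_3(\beta)=\pm2$ if $t=2$, and
$\ell_3(\beta)=0$ if $t=3$.

Let $v=17$. Both $\beta$ and $\beta/\eta_0$ have $\ell_3=\pm2$. They cannot both have
$\ell_5=0$, since $r\ne0$. So one of their norms lies in $\mathcal A$.

Let $v=18$. If $\ell_5(\eta_0)\ne0$, then $\Nm(\eta_0)\in\mathcal B$. Otherwise
$r=-\ell_5(\beta)$, and $\Nm(\beta)\in\mathcal B$ for either type.

Conversely, let $\beta$ be as in the definition of $\mathcal A$ or $\mathcal B$. Take
$\eta_1=\beta$ and all other members equal to $1$, and put $\psi_5=0$ and
$r=-\ell_5(\beta)$. Then (C3) and the conditions for $k=5$ hold. If $\ell_3(\beta)=0$,
the family has type $(3,r)$ with $\psi=T^2$. If $d=\ell_3(\beta)=\pm2$, the conditions
for $k=3$ and $t=2$ are
\[
 \psi_1^3/3=d,\qquad\psi_1\psi_2=d,\qquad\psi_3=d,\qquad\ell_3(\psi/T)=d .
\]
They can be solved in turn for $\psi_1\ne0$, $\psi_2$, $\psi_3$ and $\psi_4$, since
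$\ell_3(\psi/T)$ is $\psi_4/\psi_1$ plus a function of $\psi_1,\psi_2,\psi_3$. So the
family has type $(2,r)$. In each case the type is one of those required.

For the minima, the norms prime to $7$ strictly between $1$ and $64$ are $8$, $29$ and
$43$. Up to units and conjugation, the elements with these norms are as follows
\cite[\S2]{P3}:
\[
\begin{array}{c|ccc}
 \beta&1+\omega+\omega^3&1+\omega-\omega^2&1+2\omega\\ \hline
 \Nm(\beta)&8&29&43\\
 (\ell_3,\ell_5)&(-1,0)&(-3,1)&(-2,-1)
\end{array}
\]
Conjugation multiplies $\ell_3$ by $\pm1$ and $\ell_5$ by a nonzero scalar. Hence
$\min\mathcal A=43$, and none of the three norms lies in $\mathcal B$. The square of
$1+\omega+\omega^3$ shows that $64\in\mathcal B$. Finally,
$43\cdot7^{17}<7^{19}<64\cdot7^{18}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The prime ideals in each ray class of a number field have positive Dirichlet density
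\cite[Ch.~VII, Theorem~13.2]{N}, and those of degree greater than one have density
zero. So every class of $(\cO/\pi^p\cO)^\times$ contains elements of prime norm, and
the sum of the reciprocals of these primes diverges.

(a) Consider a family of type $(2,r)$, with any $r$. By (C1) and
Lemma~\ref{lem:moments}, the function $b\mapsto\ell_3(\eta_b)$ is given by a polynomial
of degree $6$ with leading coefficient $-\psi_1^3/3\ne0$. So at least $p-6$ of the
$\eta_b$ are nonunits. Since $v=2p+3$ forces $t=2$, this proves the lower bound.

For sharpness, fix any $r\in\F_p$ and let $J=\{0,1,\dots,5\}\subset\F_p$. Put
$\eta=\eta_\infty=1$, and $\eta_b=1$ for $b\in J$. We construct $\psi$ with $\psi_1=1$
and $\psi_{p-2}=0$, and functions $d_k$ ($k\in I$) vanishing on $J$, such that
(C1)--(C3) hold with $t=2$ and $\ell_k(\eta_b)=d_k(b)$. Condition (C3) is then
automatic. Note that $1,2,4\notin I$, since $B_2=1/6$ and $B_4=-1/30$. Also, by the
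Vandermonde determinant, the sums $\sum_bb^id(b)$ with $0\le i\le p-7$ can be
prescribed arbitrarily for a function $d$ vanishing on $J$.

For $k=3$, take $d_3(b)=-\frac13\prod_{a\in J}(b-a)$. Then (C1) holds for $j\ge3$. The
cases $j=2$ and $j=1$ of (C1), and then (C2), are met by choosing $\psi_2$, $\psi_3$
and $\psi_4$ in turn. Put $\psi_5=0$.

For $k=5$, the right sides of (C1) are now fixed. They prescribe the sums with
$0\le i\le p-7$, and this determines $d_5$. If $p=7$ we are done. If $p\ge11$, choose
$\psi_6$ so that (C2) holds for $k=5$, and put $\psi_i=0$ for $i>6$. For each
$k\in I$ with $k\ge6$, conditions (C1) and (C2) prescribe only sums with
$i\le p-1-k\le p-7$, so a suitable $d_k$ exists.

For each $b\notin J$, choose $\eta_b$ of prime norm with $\ell_k(\eta_b)=d_k(b)$ for all
$k\in I$. The family has type $(2,r)$, and its norm is a product of $p-6$ primes.
Taking $r=1$ proves (a).

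(b) By Theorems~\ref{thm:coprime} and~\ref{thm:div},
\[
 S(G_p)\subseteq\{m:m^{p-1}\equiv1\ (\mathrm{mod}\ p^2)\}\cup p^{2p+3}\Z ,
\]
and the right side has the stated density. If a set of primes has divergent reciprocal
sum, then the integers with fewer than $p$ distinct prime factors in that set have
density zero. So it suffices to consider an integer $m\ne0$ on the right side that, for
each class of $(\cO/\pi^p\cO)^\times$, has at least $p$ distinct prime factors which
are norms of elements of that class.

If $p\nmid m$, write $m^{p-1}=1+p^2z$. Choose $\beta\equiv1-pz\pmod{\pi^p}$ with
$\Nm(\beta)\mid m$. Then $\Nm(\beta)^p\equiv1+p^2z\pmod{p^3}$, so $m\in S(G_p)$ by
Theorem~\ref{thm:coprime}.

If $p^{2p+3}\mid m$, use the construction in (a), choosing the $\eta_b$ with distinct
prime norms dividing $m$. Take $r=1$ if $v_p(m)=2p+3$, and $r=0$ otherwise.
Theorem~\ref{thm:div} gives $m\in S(G_p)$.

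(c) Suppose that $p^{2p+4}q\in S(G_p)$. At most one member of the family is a nonunit,
and $\eta$ is a unit. By the proof of (a), the type is not $(2,0)$, so it is $(3,r)$
with $r\ne0$. The conditions for $k=p-2$ give
\[
 r=-\ell_{p-2}(\eta_0)-\sum_b\ell_{p-2}(\eta_b).
\]
So the nonunit is $\beta=\eta_b$ for some $b\in\F_p$, with $\Nm(\beta)=q$ and
$\ell_{p-2}(\beta)\ne0$.

Let $k$ be odd with $3\le k\le p-4$, and suppose that $\psi_i=0$ for all odd $i<k$. This
holds for $k=3$, since $t=3$. Then $[T^k]\psi^j=0$ for all $j\ge2$. Condition (C1) with
$j=p-1-k$ gives $\ell_k(\beta)=0$, and (C1) with $j=1$ then gives $\psi_k=0$. By
induction, $\ell_k(\beta)=0$ for all these $k$.

Conversely, given $\beta$, take $\eta_1=\beta$, all other members equal to $1$, and
$\psi=T^2$. Since $I$ contains only odd numbers, this family has type
$(3,-\ell_{p-2}(\beta))$ and norm $q$. Theorem~\ref{thm:div} gives
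$p^{2p+4}q\in S(G_p)$.
\end{proof}

\end{document}
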